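\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}}

\begin{document}

\title{Exact switching laws for the anomalous DC response of an AC-driven quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The DC response of a symmetrically driven XY chain can be turned off by tuning one coupling, $\delta$, to zero. In the rotating wave approximation this switch is discontinuous at the points of dynamical freezing. We determine its exact form. No symmetric field of finite power gives a discontinuity. For harmonic driving the response sets in as $|\delta|^{1/3}$ at every freezing point, with an explicit amplitude valid at all frequencies. Shaped drives give $|\delta|^{1/p}$ for any odd $p$. At frequency $\omega$ and root-mean-square field $h_{\rm rms}$, the largest attainable $p$ is $\pi h_{\rm rms}/\omega+O(1)$.
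\end{abstract}

\maketitle

A strong periodic field can arrest the dynamics of a quantum many-body system. Such dynamical freezing was found in integrable chains \cite{Das}. It has since been observed in NMR \cite{Hegde}, studied in non-integrable models \cite{Interacting} and used for magnetometry \cite{Lu}. Its simplest signature is that a field with no DC part produces a non-zero average magnetization,
\be
Q=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau m_z(t)\,dt .
\ee
Das and Moessner \cite{DM} showed that this response can be switched off. For an XY chain with hopping $\delta$ and pairing $\gamma$ in a field $h_0\cos\omega t$, the rotating wave approximation (RWA) gave them
\be
Q_{\rm RWA}=\frac{|\delta|}{|\delta|+|\gamma J_0(z)|},\qquad z=\frac{2h_0}{\omega}.
\label{RWA}
\ee
This vanishes at $\delta=0$, and the drop becomes a jump at the zeros of $J_0$. They asked what underlies the effect beyond the RWA. The question matters most where the switch is sharpest, since every energy scale retained in (\ref{RWA}) vanishes there.

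Later work described the steady state of driven free fermions \cite{Steady} and solved square-wave protocols \cite{Square}. Freezing can be improved by a second harmonic \cite{Sarkar}, or made perfect if the couplings are modulated too \cite{Flat}. For a single two-level system, a third-order splitting is known to survive at the zeros of $J_0$ \cite{BW}. Barata and Cortez \cite{BC} checked numerically that it is non-zero at the first fifteen zeros, and left the general case unproved.

Here we obtain the switching law without the RWA, for general waveforms and frequencies, and find how sharp a switch a given drive power allows. We first state the results. We then derive an exact expression for $Q$ and apply it to harmonic and to optimal driving. Finite chains, other initial states and the role of symmetry are discussed at the end.\\

\noindent{\bf Switching laws:}
We study the periodic chain
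\be
H=-\frac12\sum_{i=1}^L\left[J_x\sigma^x_i\sigma^x_{i+1}+J_y\sigma^y_i\sigma^y_{i+1}+h(t)\sigma^z_i\right]
\label{H}
\ee
with $\delta=J_x+J_y$ and $\gamma=J_x-J_y\neq0$. A \emph{drive} is any real field that is square integrable over a period $T=2\pi/\omega$ and obeys $h(t+T/2)=-h(t)$. Unless stated otherwise, the initial state has $m_z=L^{-1}\sum_i\langle\sigma_i^z\rangle=1$, and $L\to\infty$ before $\tau\to\infty$.

We measure time in units of $T/2$ and set
\be
\eta=\frac{\pi h}{\omega},\qquad \Gamma=\frac{\pi\gamma}{\omega},\qquad D=\frac{\pi\delta}{\omega}.
\ee
The power of the drive is $E=\int_0^1\eta^2dt=(\pi h_{\rm rms}/\omega)^2$. Let $U(t)$ be the propagator of
\be
H_{\beta,\lambda}(t)=[\eta(t)+\beta]\sigma^z+\lambda\sigma^x ,
\label{H2}
\ee
and let $V(\beta,\lambda)=U(1)$. Define
\begin{align}
s(\lambda)&=\tfrac i2\tr[\sigma^xV(0,\lambda)],\label{s}\\
\bm v\cdot\bm\sigma&=\tfrac12\int_0^2U^\dagger(t)\sigma^zU(t)\,dt .
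\end{align}
Physically, $s=\pm\sin(\varepsilon T/2)$, where $\varepsilon$ is the quasi-energy of a mode at $\delta=0$. We shall see that $s$ is entire, odd and not identically zero. Thus $s=s_p\lambda^p+O(\lambda^{p+2})$ with $s_p\ne0$ for an odd integer $p$, the \emph{order} of the drive.

\emph{(i) The switch is exact and continuous.} For every drive, $Q=0$ at $\delta=0$ for every initial state. For the polarized state, $Q\to0$ as $\delta\to0$.

\emph{(ii) Fast driving.} For $|D|\le\pi/4$ and $|\Gamma|$ below an absolute constant,
\be
Q=\frac{1+O(\Gamma^2)}{\pi}\int_0^\pi\!\frac{\sin^2(D\cos k)\,dk}{\sin^2(D\cos k)+s^2(\Gamma\sin k)} .
\label{uniform}
\ee
The relative error is uniform in $\delta$, the waveform and its amplitude.

\emph{(iii) Onset at any frequency.} Suppose that the zeros $\lambda_j$ of $s$ in $(0,|\Gamma|]$, if any, are simple. As $\delta\to0$, a drive with $p\ge3$ gives
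\be
Q=\frac{1+o(1)}{p\sin(\pi/2p)\,|\Gamma|}\left|\frac{D}{s_p}\right|^{1/p},
\label{power}
\ee
while a drive with $p=1$ gives
\be
Q=\left|\frac\delta\gamma\right|\Bigg[\frac1{|s_1|}+2\sum_j\frac{v_z|\bm v|}{|s'|}\bigg|_{\beta=0,\,\lambda_j}\Bigg]+o(\delta).
\label{linear}
\ee
For a given drive there are no $\lambda_j$ once $|\gamma|$ is small, and the switching exponent is then $1/p$.

\emph{(iv) Harmonic driving.} For $h=h_0\cos\omega t$, the hypothesis of (iii) holds for all $h_0$, $\omega$ and $\gamma$. If $J_0(z)\ne0$, Eq.~(\ref{linear}) applies with $s_1=J_0(z)$. At \emph{every} zero of $J_0$ the order is three, and
\begin{align}
Q&=\frac{2+o(1)}{3|\gamma|}\left|\frac{\omega^2\delta}{\kappa}\right|^{1/3},\label{cube}\\
\kappa&=-\frac{4}{zJ_1(z)}\sum_{m\ge1}\frac{J_{2m}^2(z)}{m}\neq0 .\label{kappa}
\end{align}

\emph{(v) The power needed for a sharp switch.} For odd $p$, the infimum $E_p$ of the power over drives of order $p$ obeys
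\be
p(p-1)\le E_p\le p(p+1).
\label{cost}
\ee
Any budget above $p(p+1)$ suffices for a drive with finitely many harmonics. The largest order available at a given root-mean-square field is therefore $\pi h_{\rm rms}/\omega+O(1)$.\\

\noindent{\bf Exact theory:}
In fermion variables \cite{LSM}, the chain splits into momentum pairs $(k,-k)$. The empty and doubly occupied states of a pair evolve under (\ref{H2}) with $\beta=D\cos k$ and $\lambda=\Gamma\sin k$, up to an overall sign that does not affect $\langle\sigma^z\rangle$. Let $q(\beta,\lambda)$ be the long-time average of $\langle\sigma^z\rangle$ starting from $\sigma^z=1$, and $q_e$ its part even in $\beta$. Pairing $k$ with $\pi-k$ gives
\be
Q=\frac2\pi\int_0^{\pi/2}q_e(D\cos k,\Gamma\sin k)\,dk,\quad |q_e|\le1 .
\label{Qint}
\ee

The Dyson series in the frame rotating with $\eta$ shows that $V$ is entire in $(\beta,\lambda)$, with $\|V\|\le e^{|{\rm Im}\beta|+|{\rm Im}\lambda|}$ for every drive. Conjugation by $\sigma^z$ reverses $\lambda$, so $s$ is odd. On the real axis $s$ is real and $|s|\le1$.

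We use the generalized parity of symmetric driving \cite{Parity}: the second half period has propagator $\sigma^xV(-\beta,\lambda)\sigma^x$. With $G(\beta)=i\sigma^xV(\beta,\lambda)\in SU(2)$, this gives $U(2)=-G(-\beta)G(\beta)$. Split $G$ into even and odd parts,
\be
G(\pm\beta)=a_e\pm a_o+i(\bm g_e\pm\bm g_o)\cdot\bm\sigma .
\ee
Unitarity gives $a_e^2+a_o^2+\bm g_e^2+\bm g_o^2=1$. Multiplying out,
\begin{align}
U(2)&=1-2R-i\bm u\cdot\bm\sigma,\qquad R=a_e^2+\bm g_o^2,\nonumber\\
\bm u&=2(a_e\bm g_e-a_o\bm g_o+\bm g_o\times\bm g_e),
\end{align}
with $\bm u^2=4R(1-R)$.

For $0<R<1$, averaging over many periods projects $\bm v$ onto the rotation axis $\bm u$. Hence $q=u_z(\bm u\cdot\bm v)/\bm u^2$. The trace of $\partial_\beta U(2)=-2iU(2)\,\bm v\cdot\bm\sigma$ gives $\bm u\cdot\bm v=\partial_\beta R$. This is odd in $\beta$, so only the odd part of $u_z$ enters $q_e$:
\be
q_e=\frac{(\bm g_o\times\bm g_e)_z\,\partial_\beta R}{2R(1-R)}
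=\frac{\beta^2A}{(1-R)(s^2+\beta^2B)} .
\label{exact}
\ee
Here $A$ and $B$ are the entire functions defined by $2\beta^2A=(\bm g_o\times\bm g_e)_z\partial_\beta R$ and $R=s^2+\beta^2B$. At $\lambda=0$ we have $U(2)=e^{-2i\beta\sigma^z}$, so that
\be
\beta^2B=R=\sin^2\beta,\qquad \beta^2A=\sin^2\beta\cos^2\beta .
\label{lambda0}
\ee
For $0<|D|<\pi/2$, $R$ is analytic in $k$ and lies strictly between 0 and 1 at $k=0$. Equation (\ref{exact}) therefore holds for all but finitely many $k$.

The functions $A$, $B$ and $R$ are even in $\lambda$. By the bound on $V$ and the maximum principle, they are bounded by absolute constants for complex $|\beta|,|\lambda|\le2$. Cauchy's estimate then shows that, for real $|\beta|\le\pi/4$, each of $A$, $B$ and $1-R$ equals its value at $\lambda=0$ times $1+O(\lambda^2)$. Inserting this in (\ref{exact}) proves (ii). The RWA result (\ref{RWA}) follows from (\ref{uniform}) on linearizing both the sine and $s$.\\

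\noindent{\bf Absence of a discontinuous limit:}
A jump in $Q$ would need $s\equiv0$. This is excluded by
\be
s(iy)=\frac i2e^y\left[1-\frac{E}{2y}+o(1/y)\right],\quad y\to+\infty,
\label{trace}
\ee
which is a form of the first Zakharov--Shabat trace formula \cite{ZS}.

To derive it, work in the eigenbasis of $\sigma^x$, where $s=\frac i2(V_{++}-V_{--})$, and expand in $\eta$. The second-order term of $e^{-y}V_{++}$ is
\[
-\int_0^1\!dt\int_0^t\!dt'\,\eta(t)\eta(t')e^{-2y(t-t')}=-\frac E{2y}+o(1/y),
\]
because $2ye^{-2yt}$ is an approximate identity in $L^2$. The term of order $2m$ is at most $(E/2y)^m$ by Young's inequality. In $e^{-y}V_{--}$, every term after $e^{-2y}$ contains the factors $\int|\eta|e^{-2yt}dt$ and $\int|\eta|e^{-2y(1-t)}dt$. Each is $o(y^{-1/2})$, and the remaining factors sum geometrically as before. This proves (\ref{trace}).

Thus $s$ is not constant, and $0<s^2(\Gamma\sin k)<1$ for all but finitely many $k$. For these $k$, Eq.~(\ref{exact}) vanishes at $\delta=0$ and tends to zero with $\delta$. Dominated convergence proves (i) for the polarized state. Other states are treated below.\\

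\noindent{\bf Sharpness of the switch:}
The onset of $Q$ comes from the zeros of $s$. Indeed $|\bm g_o|\le|\beta|$, $\bm g_e^2\le1-R$ and $|\partial_\beta R|\le|\bm u|$, so (\ref{exact}) gives $|q_e|\le|\beta|/\sqrt R$. Outside fixed neighbourhoods of the zeros, $q_e/D$ is therefore bounded and tends to zero almost everywhere. That region contributes $o(\delta)$.

Inside small such neighbourhoods, $1-R\ge1/2$ and $|q_e|\le\min(1,C\beta^2/s^2)$ for a constant $C$. This bound justifies the following limits under the integral.

Near $k=0$, put $k=|D/s_p|^{1/p}\xi/|\Gamma|$. Since $A=B=1$ at the origin, $q_e\to(1+\xi^{2p})^{-1}$. Its integral over $\xi>0$ is $\pi/[2p\sin(\pi/2p)]$. This yields (\ref{power}), and for $p=1$ the first term of (\ref{linear}).

At a simple zero $\lambda_j=|\Gamma|\sin k_j$, we have $U(2)=1$ for $\beta=0$. Then $\bm u=2\beta\bm v+O(\beta^2)$, whence $B=|\bm v|^2$ and $A=v_z|\bm v|^2$ there. Putting $k=k_j+|D|\xi$,
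\[
q_e\to\frac{v_z|\bm v|^2}{(\Gamma s'\xi)^2+|\bm v|^2}.
\]
The contribution to $Q$ is $2|\delta/\gamma|\,v_z|\bm v|/|s'|+o(\delta)$. If $k_j=\pi/2$, then $\xi$ is replaced by $\xi/2$ and runs over a half line, with the same result. These terms are negligible when $p\ge3$, and (iii) follows.

In particular, the RWA slope $1/|\gamma J_0|$ has no corrections at all until a quasi-energy crossing $\lambda_j$ enters the band. As a function of $\gamma$, the bracket in (\ref{linear}) is a staircase.\\

\noindent{\bf Harmonic driving and the cube-root limit:}
We compute $s$ by Hill's method \cite{WW}, applied to the familiar Fourier recurrence for the Bloch vector \cite{Stenholm}. At $\beta=0$ the Bloch equation is
\be
\dot{\bm S}=2(\lambda,0,\eta)\times\bm S ,
\label{Bloch}
\ee
now with $\eta=\frac{\pi z}{2}\cos\pi t$ and $z>0$. With $e_n=e^{i\pi(n+\nu)t}$, put
\begin{gather*}
S_x=i\sum_{n\ \rm odd}c_ne_n,\qquad S_y=\sum_{n\ \rm even}c_ne_n,\\
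S_z=\frac{2\lambda}{i\pi}\sum_{n\ \rm even}\frac{c_ne_n}{n+\nu}.
\end{gather*}
Let $\mu=4\lambda^2/\pi^2$, and let $\chi_n$ be 1 for even $n$ and 0 for odd $n$. Then (\ref{Bloch}) becomes
\be
\Big(n+\nu-\frac{\mu\chi_n}{n+\nu}\Big)c_n=\frac z2(c_{n-1}+c_{n+1}).
\label{rec}
\ee

Divide row $n$ by $n+\nu$ and let $\Delta(\nu)$ be the doubly infinite tridiagonal determinant. It converges because the diagonal entries are $1+O(n^{-2})$ and the products of opposite off-diagonal entries are $O(n^{-2})$. It is even, has period 2, and tends to 1 as ${\rm Im}\,\nu\to\pm\infty$.

At an integer $\nu$ only one row is singular. The poles are thus at most double at even integers and at most simple at odd ones. All simple-pole terms vanish, since $\Delta$ is even about every integer. The double pole at zero is $-\mu F_0^2/\nu^2$, where $F_n(z,\mu)$ is the determinant of the block with indices greater than $n$ at $\nu=0$. Liouville's theorem gives
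\[
\Delta(\nu)=1-\frac{\lambda^2F_0^2}{\sin^2(\pi\nu/2)} .
\]

At a non-integer zero of $\Delta$, Eq.~(\ref{rec}) has a solution decaying in both directions. The corresponding $\bm S(0)$ is an eigenvector of the rotation induced by $G(0)$, with eigenvalue $-e^{i\pi\nu}\neq1$. Writing $s=\cos\vartheta$, that rotation has eigenvalues $1$ and $e^{\pm2i\vartheta}$. Hence $\sin^2(\pi\nu/2)=s^2$. By analyticity, with the sign fixed at small $z$ and $\lambda$,
\be
s(\lambda)=\lambda\,F_0(z,4\lambda^2/\pi^2).
\label{Hill}
\ee

Expanding $F_{n-1}$ along its first row shows that $c_n=(z/2)^nF_n/n!$ solves (\ref{rec}) for $\nu=0$ and $n\ge1$. Since $F_n\to1$, this is the decaying solution, and $c_n=J_n(z)$ at $\mu=0$. Differentiate the recurrence with respect to $\mu$, multiply by $c_n$, and subtract $\partial_\mu c_n$ times the recurrence itself. The sum over $n$ telescopes:
\be
\frac z2\,(c_1\partial_\mu c_0-c_0\partial_\mu c_1)=-\sum_{m\ge1}\frac{c_{2m}^2}{2m}.
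\label{Wronskian}
\ee

If $c_0=F_0$ vanishes at a real $\mu$, then $c_1\ne0$ and $c_2=2c_1/z\ne0$. The right side of (\ref{Wronskian}) is strictly negative, so $\partial_\mu F_0\neq0$. For $\mu>0$, this shows that all non-zero real zeros of $s$ are simple. For $\mu=0$ and $J_0(z)=0$, it gives $s_3=\kappa/\pi^2$ with $\kappa$ as in (\ref{kappa}). This proves (iv), and settles the point left open in Ref.~\cite{BC}.

Equation (\ref{uniform}) also describes how the RWA jump is rounded. Near a zero of $J_0$, let $\gamma/\omega\to0$ at fixed $d=\delta\omega^2/(\kappa\gamma^3)$ and $r=J_0(z)\omega^2/(\kappa\gamma^2)$. Then
\be
Q\to\frac1\pi\int_0^\pi\frac{d^2\cos^2k\;dk}{d^2\cos^2k+\sin^2k\,(r+\sin^2k)^2}.
\ee
This function is the same at every freezing point, and reduces to (\ref{RWA}) for $|r|\gg1$. For $-1<r<0$, its slope at $\delta=0$ is exactly twice the RWA value.\\

\noindent{\bf The sharpest switch at a given power:}
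Both halves of (\ref{cost}) use the Riccati--Bessel functions $\psi_n(\lambda)=\lambda j_n(\lambda)$. These vanish to order $n+1$ at the origin and have only real zeros. They satisfy
\begin{gather}
\psi_n''=-W\psi_n,\qquad W=1-n(n+1)/\lambda^2,\label{RB}\\
\psi_n(iy)=\frac{i^{n+1}}2e^y\Big[1-\frac{n(n+1)}{2y}+O(y^{-2})\Big].\label{RBasy}
\end{gather}
The expansion of $\psi_n'(iy)$ is the same with $i^n$ in place of $i^{n+1}$.

\emph{Lower bound.} We use a comparison argument of the kind known from Bernstein-type inequalities \cite{DS}. Take a drive of order $p\ge3$, put $n=p-1$, and consider the odd function
\[
M(\lambda)=\frac{\psi_n(\lambda)-(-1)^{n/2}s(\lambda)}{\psi_n'(\lambda)} .
\]
It is regular at the origin. The product formula for $\psi_n$ gives ${\rm Im}(\psi_n'/\psi_n)<0$ in the upper half plane, so the other zeros $\pm x_j$ of $\psi_n'$ are real. They lie where $W>0$, since for $\lambda>0$ both $\psi_n$ and $\psi_n'$ increase as long as $W<0$.

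Where $W>0$, the quantity $\psi_n^2+\psi_n'^2/W$ has derivative $-\psi_n'^2W'/W^2\le0$ and tends to 1. Hence $|\psi_n(x_j)|\ge1\ge|s(x_j)|$. The residue of $M$ at $\pm x_j$ is therefore $-b_j$, with
\[
b_j=\frac{1-(-1)^{n/2}s(x_j)/\psi_n(x_j)}{W(x_j)}\ge0 .
\]
On large circles of radius $l\pi$, $l$ an integer, $|\psi_n'|$ is comparable to $e^{|{\rm Im}\lambda|}$, so $M$ is bounded there. Its partial fraction expansion then gives
\[
-iM(iy)=\sum_j\frac{2b_jy}{y^2+x_j^2}\ge0\qquad(y>0).
\]
By (\ref{trace}) and (\ref{RBasy}), the left side is $[E-n(n+1)]/2y+o(1/y)$. Thus $E\ge p(p-1)$.

\emph{Construction.} We show that there is a drive with
\be
s=\pm\psi_p',\qquad E=p(p+1),\qquad |s_p|=\frac{p+1}{(2p+1)!!}.
\label{design}
\ee
We take a continuum limit of quantum signal processing. Its discrete form has been used to shape the dispersion of Ising chains \cite{Bastidas}, and its link to the Zakharov--Shabat problem is known \cite{AMT}. We need the following case of Theorems 3 and 5 of Ref.~\cite{GSLW}, which refine Ref.~\cite{LYC}.

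Let $N$ be odd. Let $f(y)$ be $\sin y$ times a real even polynomial in $\cos y$ of degree at most $N-1$, with $|f|\le1$ for real $y$. Then $f(y)=\frac i2\tr(\sigma^xV_N)$ for some real $\phi_0,\dots,\phi_N$, where
\[
V_N=e^{-i\phi_N\sigma^z}e^{-iy\sigma^x}\cdots e^{-i\phi_1\sigma^z}e^{-iy\sigma^x}e^{-i\phi_0\sigma^z}.
\]

In the trace, $\phi_0$ can be absorbed into $\phi_N$. At the cost of a sign we may also take $|\phi_j|\le\pi/2$. Comparing coefficients of $e^{-iNy}$ shows that the highest harmonic of $f$ has amplitude $\rho_N=\prod_{j=1}^N\cos\phi_j$. Therefore
\be
\sum_{j=1}^N\phi_j^2\le-2\ln\rho_N .
\label{kicks}
\ee

To choose $f$, take $m=2l+1$ and $N=m+p+1$. Let $w(y)=\sin^{p+1}\!y\;C_m^{(p+1)}(\cos y)$, with $C_m^{(a)}$ a Gegenbauer polynomial. Then \cite{Szego}
\be
w''=-\widetilde Ww,\qquad \widetilde W=N^2-p(p+1)/\sin^2y .
\label{Geg}
\ee
Since $w$ is an odd polynomial of degree $N$ in $\cos y$, the function $f=w'/w'(\pi/2)$ has the required form.

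It suffices to check $|f|\le1$ on $(0,\pi/2]$. There $w'^2+\widetilde Ww^2$ has derivative $\widetilde W'w^2\ge0$, and it ends at $w'(\pi/2)^2$. So $|f|\le1$ wherever $\widetilde W\ge0$. On the initial interval where $\widetilde W<0$, $w'$ is positive and increasing, so the bound holds there too.

The leading coefficient of $C_m^{(a)}$ is $2^m(a)_m/m!$, and its slope at zero is $\pm2(a)_{l+1}/l!$, with $(a)_m$ the rising factorial. These give
\[
\rho_N=\prod_{j=0}^{p}\frac{m+1+j}{m+1+2j},\qquad -2N\ln\rho_N\to p(p+1)
\]
as $N\to\infty$. Let $\eta_N=N\phi_j$ on $((j-1)/N,\,j/N]$. By (\ref{kicks}) these functions are bounded in $L^2$, so a subsequence converges weakly to some $\eta$. Extend $\eta$ antiperiodically.

The accumulated angle $\sum_{j\le Nt}\phi_j$ differs from $\int_0^t\eta_N$ by $O(N^{-1/2})$. It therefore tends to $\int_0^t\eta$ for every $t$. The rotating-frame Dyson series depends only on this angle, and its $j$th term is at most $|\lambda|^j/j!$. Hence $\pm f(\lambda/N)\to s(\lambda)$ locally uniformly. By (\ref{Geg}), $\int_0^\lambda s$ is an entire solution of (\ref{RB}) with $n=p$, so $s$ is a multiple of $\psi_p'$. Comparing (\ref{trace}) with (\ref{RBasy}) fixes both the multiple and $E$. This proves (\ref{design}) and (\ref{cost}).

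\emph{Finitely many harmonics.} We claim that the gradients of the Taylor coefficients $s_1,s_3,\dots,s_{p-2}$ are linearly independent at this $\eta$. Write $U(t)G(0)U^{-1}(t)=s+i\bm g(t)\cdot\bm\sigma$ at $\beta=0$. The functional derivative of $s$ with respect to $\eta(t)$ is $g_z(t)$. The vector $\bm g$ solves (\ref{Bloch}), with $\bm g(1)={\rm diag}(1,-1,-1)\,\bm g(0)$. Its $z$ component is odd in $\lambda$ and the others are even.

Suppose that the Taylor coefficients of $g_z$ obey $\sum_{j\le J}\alpha_jg_z^{(j)}=0$, with $j$ odd and $\alpha_J\ne0$. Then $(\sum_j\alpha_j\lambda^{J-j})\,\bm g$ has no $\lambda^J$ term. Its part of lower degree, $\bm P$, is thus a non-zero polynomial solution of (\ref{Bloch}) with the same boundary condition. So $\bm P$ is parallel to $\bm g$, and $\bm P^2(1-s^2)=(\bm P\cdot\bm g)^2$. This allows $1-s^2$ only finitely many simple zeros.

However, all critical points of $s=\pm\psi_p'$ are real by (\ref{RB}). At the non-zero ones $s^2=\psi_p'^2+W\psi_p^2<1$, since this expression increases strictly to 1 with $|\lambda|$. All zeros of $1-s^2$ are thus simple, and by Picard's theorem there are infinitely many. This contradiction proves the claim.

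Finite sums of odd harmonics are dense in $L^2[0,1]$. By the implicit function theorem, some lie arbitrarily close to $\eta$ and have $s_1=\dots=s_{p-2}=0$, $s_p\neq0$. This completes (v).

\emph{Optimal width.} Let $\delta_{1/2}$ be the smallest $\delta>0$ with $Q=1/2$. Fix a budget $E\le E_0$, where $p(p+1)\le E_0<(p+1)(p+2)$ and $p$ is odd. As $\Gamma\to0$, the smallest attainable $\delta_{1/2}$ is of order $\omega|\Gamma|^p$, even if the drive is chosen anew for each $\gamma$.

The drive (\ref{design}) attains this by (\ref{uniform}). For the converse, the allowed drives form a weakly compact set on which each $s_j$ is continuous, with $|s_j|\le1/j!$. None has order above $p$, so $\max_{j\le p}|s_j|$ has a positive lower bound. Normalized polynomials of degree at most $p$ also form a compact set. Hence $|s(\Gamma\sin k)|\ge c|\Gamma|^p$ for nine tenths of all $k$, with $c>0$ depending only on $E_0$. Equation (\ref{uniform}) then gives $Q<1/2$ for $|D|\le c|\Gamma|^p/2$.\\

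\noindent{\bf Experimental scales and finite chains:}
Consider the parameters of Ref.~\cite{DM}, $h_0=20$ and $\gamma=0.5$, at the second zero of $J_0$, where $\omega\approx7.25$. Equation (\ref{kappa}) gives $\kappa\approx0.23$, so the jump is rounded on the scale $|\kappa\gamma^3|/\omega^2\approx5\times10^{-4}$. This drive has $E=\pi^2z^2/8\approx37.6$, for which the best order is exactly $p=5$. The drive (\ref{design}) uses less power and reduces the scale to $(\omega/\pi)|s(\Gamma)|\approx6\times10^{-7}$. A narrower switch needs a longer coherence time, since in physical units $\delta$ changes $m_z(t)$ by at most $2|\delta|t$.

For even finite $L$, the integrals (\ref{uniform}) and (\ref{Qint}) become averages over $k=(2n+1)\pi/L$. The power laws then require $LQ\gg1$, but the width can be seen with four spins. For $L=4$ and fast driving, $Q\approx\delta^2/(\delta^2+\delta_{1/2}^2)$, with $\delta_{1/2}\approx|\kappa\gamma^3|/2\omega^2$ at a zero of $J_0$.\\

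\noindent{\bf Other initial states and couplings:}
At $\beta=0$, $U(t+n)=(\sigma^x)^nU(t)(\sigma^xV)^n$. The average of the Heisenberg operator $\sigma^z(t)$ over $[n,n+1]$ is therefore $Z_n=(-1)^nG^{-n}Z_0G^n$, with $G=G(0)$. The map $Z\mapsto-G^{-1}ZG$ is orthogonal, with eigenvalues $-1$ and $-e^{\pm2i\vartheta}$. Since $|1+e^{2i\vartheta}|=2|s|$, summing the geometric series gives
\be
\bigg\|\frac1n\int_0^n\sigma^z(t)\,dt\bigg\|\le\min\Big(1,\frac1{n|s(\lambda)|}\Big).
\label{off}
\ee
In each fermion parity sector, the magnetization is the mean of these operators over all pairs, up to $O(1/L)$. Singly occupied pairs contribute zero. The time-averaged magnetization thus tends to zero in operator norm, which completes (i) for arbitrary initial states.

The argument extends to any real pairing Hamiltonian without hopping, in any dimension and with disorder. An orthogonal transformation brings the antisymmetric pairing matrix to $2\times2$ blocks and preserves the particle number. Each block obeys (\ref{off}). Hence $Q=0$ whenever the limiting distribution of the block strengths $\lambda$ has no atom at a zero of $s$.

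Reference \cite{DM} named three possible causes of the switch: an enhanced XY-like symmetry, a diverging time scale and a degenerate Floquet spectrum. Second-neighbour pairing destroys the conservation of staggered magnetization, yet $Q=0$. Alternating pairings of unequal magnitude keep $\lambda$ away from zero, so that for fast driving no mode period diverges, and again $Q=0$. Degeneracy within a mode at $s=0$ is the only obstruction in (\ref{off}). The response vanishes because generalized parity acts within each mode at $\delta=0$, whereas for $\delta\neq0$ it exchanges $k$ with $\pi-k$.\\

\noindent{\bf Conclusion and outlook:}
Switching of the anomalous DC response is exact at all frequencies, and its form is governed by the zeros of one entire function. The RWA discontinuity is replaced by a cube-root singularity. Shaping the drive lowers the exponent to $1/p$, at a power that we have fixed between $p(p-1)$ and $p(p+1)$.

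The exact minimum within this window remains open, as does a closed form for the optimal waveform. Our results also rely on the free-fermion structure. How long these laws persist when integrability is broken is not addressed here.

\end{document}
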